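\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Ergodicity of switching random walks with finitely many regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Markov chains on $\R^d$ whose increments are drawn from one of finitely many distributions, selected according to the current position. We show that an arithmetic condition on these distributions can replace the usual minorization and contraction hypotheses. It is a weak form of Cram\'er's condition, and it holds for almost every distribution with a sufficiently large finite number of atoms. Under this condition all stationary distributions are absolutely continuous, topological irreducibility implies uniqueness, and a chain that is ultimately bounded in probability converges from every starting point, up to a finite period. On the line we also treat arbitrary integrable increments. Under an irreducibility assumption, a stationary distribution is determined by the masses it gives to the regimes. It is unique for a residual set of switching levels and, when there are two levels, for all but countably many distances between them.
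\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
A {\it switching random walk with $m+1$ regimes} is a Markov chain $(Y_u)_{u \ge 0}$ on $\R^d$ with the transition kernel
\begin{equation} \label{eq: P}
P(x, B) := \sum_{l=0}^m p_l(x) \, \mu_l(B-x).
\end{equation}
Here the {\it step laws} $\mu_0, \ldots, \mu_m$ are probability measures on $\R^d$, and the {\it weights} $p_0, \ldots, p_m$ are non-negative Borel functions with sum one. In the basic case the weights are the indicators of a partition, so that the chain is an ordinary random walk inside each cell. Two cells separated by a hyperplane give the oscillating walk of Kemperman~\cite{Kemperman}. Partitions into more cells describe walks under threshold control.

The existing results mostly concern the line with one switching level. Borovkov~\cite{Borovkov} found a stationary distribution of this walk. Vysotsky~\cite{Vysotsky} found an invariant measure in general, and proved its uniqueness in the recurrent case and in two other cases. His proof combines ladder heights with Deny's theorem and is specific to two half-lines. As he points out, switching walks in general admit neither a minorization nor a natural contracting coupling, so that the standard methods do not apply. For two levels, Lotov~\cite{Lotov} and Kim and Lotov~\cite{KimLotov} obtained factorization identities for the stationary distribution; the available convergence results require lattice steps or absolutely continuous components. For the local behaviour of lattice walks with one level, see~\cite{EPW}.

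With two or more levels, even uniqueness can fail. If the steps are deterministic, then $P$ is an interval translation map~\cite{BK}. Such a map can be minimal on its attractor without being uniquely ergodic, as shown by Keane~\cite{Keane} for three levels and by Bruin and Troubetzkoy~\cite{BT} for two.

In this paper we develop the ergodic theory of~\eqref{eq: P} for any number of regimes and in any dimension. The main result requires mild regularity of the weights and a weak Cram\'er condition on the step laws. These laws may have finite supports. In that case $P^u(x, \cdot)$ is purely atomic for all $u$, yet its limit is absolutely continuous. The proof rests on the observation that in $n$ steps, no switching rule can amplify a probability by more than a polynomial factor in $n$.

Our second result concerns the line and needs no arithmetic condition. It shows that non-uniqueness occurs only for exceptional positions of the levels.

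\subsection{Notation and results}
Throughout, $m \ge 1$ and the step laws have finite first moments. We write $\hat \mu$ for the Fourier transform and $\|\cdot\|$ for the total variation norm, identifying absolutely continuous measures with their densities. A Borel set $A$ is {\it absorbing} if $P(x,A)=1$ for all $x \in A$. The kernel $P$ is {\it topologically irreducible} on $A$ if $\sum_{u \ge 1} P^u(x,G)>0$ for every $x \in A$ and every open set $G$ that meets $A$.

Put
\[
\omega_h(x):= \sum_{l=0}^m \Big( \sup_{|y-x|<h} p_l(y) - \inf_{|y-x|<h} p_l(y) \Big).
\]
Our assumption on the weights is that for some $\sigma \in (0,1]$ and $C>0$,
\begin{equation} \label{R} \tag{R}
\sup_{z \in \R^d} \int_{|x-z|<1} \omega_h(x) \, dx \le C h^\sigma, \qquad h>0.
\end{equation}
This is a form of Keller's generalized variation~\cite{Keller}. It holds with $\sigma=1$ for every finite partition into polyhedra, bounded or not. It also holds for uniformly $\sigma$-H\"older weights.

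Our assumption on the steps is that for some $\beta \ge 0$ and $c>0$,
\begin{equation} \label{C} \tag{C}
|\hat \mu_l(\xi)| \le 1- c |\xi|^{-\beta}, \qquad |\xi| \ge 1, \quad 0 \le l \le m.
\end{equation}
This is the {\it weak Cram\'er condition} of Angst and Poly~\cite{AngstPoly}. The case $\beta=0$ is Cram\'er's condition, which is satisfied by all spread-out laws and by many singular ones, such as the Cantor distribution.

For existence and convergence we need $Y$ to be ultimately bounded in probability: for every $\eta>0$ there is a compact set $K_\eta$ such that
\begin{equation} \label{T} \tag{T}
\liminf_{u \to \infty} P^u(x, K_\eta) \ge 1-\eta, \qquad x \in \R^d.
\end{equation}
For example, \eqref{T} holds if $PV \le (1-c)V+C$ for some finite function $V \ge 0$ tending to infinity at infinity.

\begin{theorem} \label{thm: main}
Assume \eqref{R} and \eqref{C} with $\beta<\sigma/(12m)$. Then the following holds.
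\begin{enumerate}[leftmargin=*, label=\alph*)]
\item \label{item: ac} Every stationary distribution $\nu$ is absolutely continuous, and $\|\nu * \delta_v - \nu\| \le C|v|^{\sigma/20}$ for all $v \in \R^d$.
\item \label{item: unique} The supports of two distinct ergodic stationary distributions intersect in a Lebesgue null set. In particular, an absorbing set on which $P$ is topologically irreducible carries at most one stationary distribution.
\item \label{item: conv} Assume also \eqref{T}. There exist mutually singular, absolutely continuous distributions $\gamma_1, \ldots, \gamma_s$ and a permutation $\pi$ such that $\gamma_k P=\gamma_{\pi(k)}$ and the following is true. For every initial distribution $\alpha$ there is a probability vector $(w_1, \ldots, w_s)$ with
\begin{equation} \label{eq: conv}
\alpha P^u - \sum_{k=1}^s w_k \gamma_{\pi^u(k)} \longrightarrow 0 \quad \text{weakly as } u \to \infty.
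\end{equation}
The convergence is in total variation if $\alpha$ is absolutely continuous. If every power of $P$ is topologically irreducible on $\R^d$, then $s=1$.
\end{enumerate}
\end{theorem}

The next statement shows that the theorem covers typical discrete steps.

\begin{cor} \label{cor: atoms}
Let $k \ge (24m+1)d+2$. There is a set of full Lebesgue measure in $(\R^d)^k$ with the following property. If the support of each $\mu_l$ is a $k$-tuple from this set, then the conclusions of Theorem~\ref{thm: main} hold for all probabilities of the atoms and all partitions of $\R^d$ into $m+1$ polyhedra.
\end{cor}

Now let $d=1$. Given {\it levels} $a=(a_1<\ldots<a_m)$, put $J_0:=(-\infty, a_1]$, $J_m:=[a_m, \infty)$ and $J_l:=[a_l, a_{l+1}]$ otherwise. A {\it walk with levels $a$} is a kernel~\eqref{eq: P} in which $p_l$ vanishes outside $J_l$. Thus at each level the two adjacent step laws are mixed in an arbitrary proportion.

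An {\it equilibrium} for $a$ is a vector of measures $(\nu_0, \ldots, \nu_m)$ such that $\nu_l$ is carried by $J_l$, the sum $\nu:=\sum_l \nu_l$ is a probability, and $\nu=\sum_l \nu_l * \mu_l$. Equivalently, $\nu$ is stationary for some walk with levels $a$ and $\nu_l=p_l \nu$. If $\nu$ has no atoms at the levels, then it is stationary for all such walks. The {\it masses} of the equilibrium are $c_l:=\nu_l(\R)$.

We call $a$ {\it regular} if for every equilibrium, $\supp \nu$ contains a neighbourhood of each level. This is an irreducibility requirement. All $a$ are regular if
\begin{equation} \label{eq: common}
\text{some } y_+>0>y_- \text{ with irrational ratio belong to every } \supp \mu_l.
\end{equation}
Indeed, $\supp \nu$ is then closed under adding $y_\pm$, and so equals $\R$.

\begin{theorem} \label{thm: line}
Let $d=1$, and let the means $b_l$ of the step laws satisfy $b_0>0>b_m$. Then every walk with levels $a$ satisfies~\eqref{T}, every $a$ has an equilibrium, and the following holds.
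\begin{enumerate}[leftmargin=*, label=\alph*)]
\item \label{item: rigid} Let $a$ be regular. If equilibria $(\nu_l)$ for $a$ and $(\nu_l')$ for $a'$ have the same masses, then there is a real $t$ such that $a_l'=a_l+t$ and $\nu_l'=\nu_l*\delta_t$ for all $l$. A walk with regular levels has at most $m$ ergodic stationary distributions.
\item \label{item: generic} In any open set of regular level vectors, those with more than one equilibrium form a meagre set. This set is empty for $m=1$. For $m=2$ it involves only countably many values of $a_2-a_1$.
\item \label{item: cesaro} If the equilibrium is unique, then $\frac1n\sum_{u<n} P^u(x, \cdot) \to \nu$ weakly for every $x$ and every walk with levels $a$.
\end{enumerate}
\end{theorem}

Combining the two theorems gives a statement for all levels.

\begin{cor} \label{cor: line}
Let $d=1$ and $b_0>0>b_m$. Assume~\eqref{eq: common} and~\eqref{C} with $\beta<1/(12m)$. Then every walk with $m$ levels has a unique stationary distribution $\nu$. It is absolutely continuous, and $P^u(x, \cdot) \to \nu$ weakly for every $x \in \R$.
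\end{cor}

\subsection{Discussion of the results}
\begin{enumerate}[leftmargin=*, label=\alph*)]

\item {\it Comparison with the general theory.} Theorem~\ref{thm: main} gives the conclusions familiar for Harris chains~\cite{MeynTweedie}, with weak convergence in place of convergence in total variation. This change is unavoidable: for discrete steps the chain never leaves a countable set, whereas the limit has a density. The kernel is in general not Feller, and two copies driven by the same steps keep a constant distance until a switch separates them.

Our deduction of uniqueness from asymptotic equicontinuity follows the pattern of Hairer and Mattingly~\cite{HM} and Lasota and Szarek~\cite{LS}. The work lies in proving this equicontinuity. We are not aware of earlier results of this generality for singular steps when $m \ge 2$ or $d \ge 2$.

\item {\it The assumption on the steps.} Condition~\eqref{C} cannot simply be dropped from Theorem~\ref{thm: main}. For deterministic steps, irreducibility does not imply uniqueness~\cite{BT, Keane}. Smoothness of the weights is not a substitute either: Czudek~\cite{Czudek} constructed non-uniquely ergodic walks with two steps and smooth weights on tori of dimension at least two.

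\item {\it Method of the proof of Theorem~\ref{thm: main}.} We arrange the increments in stacks, one for each regime, as in Diaconis and Fulton~\cite{DF}. The position $Y_n$ is then one of at most $(n+1)^m$ sums of independent variables. Therefore switching cannot keep the phase $e^{i \xi \cdot Y_n}$ concentrated to a high polynomial precision. This yields a weak contraction at each high frequency, which we iterate in the spirit of Dolgopyat~\cite{Dolgopyat}. To make the iteration possible, we replace the weights by band-limited ones. The same bound on stacks shows that the chain rarely notices this replacement.

\item {\it Method of the proof of Theorem~\ref{thm: line}.} If two equilibria have the same masses, then points of equal rank use the same step law. We show that the quantile coupling is therefore stationary. This is a probabilistic form of the $L^1$ contraction of monotone conservative schemes, used by Jennings~\cite{Jennings} for discrete shock profiles; see also Crandall and Tartar~\cite{CT}. Generic uniqueness then follows from the Borsuk--Ulam theorem.

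For $m=1$ the uniqueness is due to Vysotsky~\cite{Vysotsky}, who does not need regularity. For deterministic steps, the number of ergodic measures was bounded by Buzzi and Hubert~\cite{BH}, and the topologically typical behaviour was described by Drach, Staresinic and van Strien~\cite{DSvS}.

\item {\it What is not proved.} We treat only finite invariant measures. The constant $12$ has not been optimized, but our method does need $\beta$ to be small, so Theorem~\ref{thm: main} says nothing about step laws with few atoms. For $m \ge 3$ we do not know whether the exceptional set in Theorem~\ref{thm: line}.\ref{item: generic} is Lebesgue null. We also do not know whether it can be non-empty under~\eqref{eq: common}.
\end{enumerate}

\medskip

Section~\ref{sec: reg} contains the main estimate. Sections~\ref{sec: main proof} and~\ref{sec: line} prove the two theorems, and Section~\ref{sec: further} proves the corollaries.

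\section{Regularization} \label{sec: reg}

In this section and the next, the assumptions of Theorem~\ref{thm: main} are in force. The constants $c, C>0$ may change from line to line. They do not depend on the initial distribution or on the parameter $R$ introduced below.

\subsection{Band-limited functions and the main estimate}
The {\it spectrum} of a bounded function is the support of its distributional Fourier transform. We use the following standard facts about bounded functions with compact spectra.
\begin{itemize}[leftmargin=*]
\item The spectrum of a product lies in the sum of the spectra.
\item Convolution with a finite measure does not enlarge the spectrum.
\item If $K$ is a Schwartz function and $\hat K$ equals $1$ (resp.\ $0$) near the spectrum of $f$, then $f*K$ equals $f$ (resp.\ $0$).
\end{itemize}

Fix a real even Schwartz function $\phi$ with $\hat \phi(\xi)=1$ for $|\xi| \le 1$ and $\hat \phi(\xi)=0$ for $|\xi| \ge 2$. Put $\phi^R(x):=R^d \phi(Rx)$ and $\Phi_j:=\phi^{2^j}$.

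Fix also an even Schwartz probability density $\kappa$ that is strictly positive on the closed unit ball and has its spectrum in that ball. One can take a multiple of the square of a function whose Fourier transform is smooth, even, non-negative and supported in $\{|\xi| \le 1/2\}$. Put $\kappa_h(x):=h^{-d}\kappa(x/h)$.

Let $\eps:=\sigma/(10m)$ and $\theta:=\sigma/20$. For large $R$ define
\begin{gather*}
n:=\lceil R^\eps \rceil, \qquad q:=\lceil 16 \|\phi\|^2 (n+1)^{2m} \rceil, \qquad t:=nq \lceil \log^2 R \rceil, \\
r:=16qt/R, \qquad \rho:=6qR.
\end{gather*}
Then for all large $R$,
\begin{equation} \label{eq: param}
1/R \le r \le 1, \qquad n \rho^{-\beta} \ge R^c, \qquad t n^m r^\sigma \le C R^{-\theta}.
\end{equation}
The first relation holds because $(4m+1)\eps \le 1/2$. The second holds because $\rho \le CR^{6/5}$ and $6\beta/5<\eps$. For the third, use $t n^m r^\sigma \le C n^{7m+2} R^{-\sigma}\log^4 R$ and $(7m+2)\eps \le 9\sigma/10$.

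Let $u_j$ be the value of $n+t$ for $R=2^j$. This sequence is non-decreasing and unbounded, and $u_{j+1} \le Cu_j$.

\begin{proposition} \label{prop: main}
There is a $j_0$ such that for every distribution $\alpha$ and all $j \ge j_0$, $u \ge u_j$ and $0 \le s \le u_{j+1}$,
\begin{align}
\big\| (\alpha P^u) * (\Phi_{j+1}-\Phi_j) \big\| &\le C 2^{-\theta j}, \label{eq: high}\\
\big\| \big((\alpha P^u) * \Phi_j\big) P^s - (\alpha P^{u+s}) * \Phi_j \big\| &\le C 2^{-\theta j}. \label{eq: commute}
\end{align}
If $\alpha$ has a bounded density with compact support, then~\eqref{eq: commute} also holds for $u=0$, with $C$ depending on $\alpha$.
\end{proposition}

\subsection{Stacks of increments}
In this subsection $Q$ is any kernel of the form~\eqref{eq: P} with the given step laws and arbitrary Borel weights. For $N \in \Z_+^{m+1}$ put $|N|:=\sum_l N_l$ and $\mu^N:=\mu_0^{*N_0} * \cdots * \mu_m^{*N_m}$.

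\begin{lemma} \label{lem: stacks}
For every Borel $g \ge 0$ and every $u \ge 0$,
\[
Q^u g(x) \le \sum_{|N|=u} \int g(x+y) \, \mu^N(dy).
\]
The sum has at most $(u+1)^m$ terms.
\end{lemma}

\begin{proof}
Take independent i.i.d.\ sequences $(X^{l}_i)_{i \ge 1}$ with laws $\mu_l$. At each step, select a regime $l$ according to the weights, using independent randomness, and add the first unused term of the $l$th sequence. This constructs a chain with kernel $Q$. Its position at time $u$ is $x+\sum_l \sum_{i \le N_l} X^l_i$ for a random $N$ with $|N|=u$. Bound the value of $g$ at this point by the sum of its values over all such $N$, and take expectations.
\end{proof}

\begin{lemma} \label{lem: low}
For all large $R$, every bounded $g \ge 0$ with spectrum in $\{|\xi| \le \rho\}$ satisfies
\[
Q^n g \le (n+1)^m \big( \|g*\phi\|_\infty + R^{-10} \|g\|_\infty \big).
\]
\end{lemma}

\begin{proof}
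We have $g=g*\phi+g*K$, where $K:=\phi^{2\rho}-\phi$ is even. By Lemma~\ref{lem: stacks}, it suffices to show that $H:=K*\mu^N$ satisfies $\|H\| \le R^{-10}$ whenever $|N|=n$.

The function $\hat K$ is bounded and supported in $\{1 \le |\xi| \le 4\rho\}$. On this set, \eqref{C} and~\eqref{eq: param} give $|\widehat{\mu^N}| \le \exp(-cR^c)$. Hence $\|H\|_2 \le C\rho^{d/2} \exp(-cR^c)$. Since the step laws have finite first moments, we also have $\int |x| |H(x)| \, dx \le Cn$. Splitting the integral at $|x|=T$ and applying the Cauchy--Schwarz inequality, we get
\[
\|H\| \le C (T\rho)^{d/2} \exp(-cR^c) + Cn/T.
\]
It remains to take $T=R^{12}$.
\end{proof}

\subsection{Perturbation of the weights}
Put $\Delta_v(x):=\sum_l |p_l(x+v)-p_l(x)|$.

\begin{lemma} \label{lem: window}
For all large $R$, every distribution $\alpha$, and all $v \in \R^d$ and $u \ge n$,
\[
\alpha P^u \Delta_v \le C n^m (|v|+1/R)^\sigma.
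\]
If $\alpha$ has a bounded density with compact support, this holds for all $u \ge 0$, with $C$ depending on $\alpha$.
\end{lemma}

\begin{proof}
Let $h:=|v|+1/R$, so that $\Delta_v \le \omega_h$. Put $g:=\omega_{2h}*\kappa_h$. Since $\omega_{2h}(y) \ge \omega_h(x)$ for $|y-x| \le h$, we have $g \ge c\,\omega_h$. Moreover, $g \le m+1$, and the spectrum of $g$ lies in $\{|\xi| \le R\}$.

By~\eqref{R} and the rapid decay of $\phi$,
\[
\|g*\phi\|_\infty \le \|\omega_{2h}*\phi\|_\infty \le Ch^\sigma.
\]
Lemma~\ref{lem: low} now gives $P^n \omega_h \le C n^m h^\sigma$ everywhere. The first claim follows from $P^u=P^{u-n}P^n$.

For the second claim, let $u<n$. By Lemma~\ref{lem: stacks} and~\eqref{R},
\[
\alpha P^u \omega_h \le (u+1)^m \sup_y \int \omega_h(x+y) \, \alpha(dx) \le C n^m h^\sigma. \qedhere
\]
\end{proof}

Let $Q$ be a kernel with the same step laws and weights $p_l'$. The identity $P^s-Q^s=\sum_{i<s} P^i(P-Q)Q^{s-1-i}$ shows that for every distribution $\lambda$,
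\begin{equation} \label{eq: telescope}
\|\lambda P^s - \lambda Q^s\| \le \sum_{i<s} \lambda P^i \Big( \sum_l |p_l-p_l'| \Big).
\end{equation}

\begin{proof}[Proof of~\eqref{eq: commute}]
Let $R=2^j$ and $\lambda:=\alpha P^u$. Let $P_v$ be the kernel with weights $p_l(\cdot+v)$. Then $(\lambda*\delta_v)P^s=(\lambda P_v^s)*\delta_v$. By~\eqref{eq: telescope} and Lemma~\ref{lem: window},
\[
\|(\lambda*\delta_v)P^s - (\lambda P^s)*\delta_v\| \le C s n^m (|v|+1/R)^\sigma.
\]
Integrating against $|\phi^R(v)| \, dv$ bounds the left-hand side of~\eqref{eq: commute} by $Csn^mR^{-\sigma}$. This is at most $CR^{-\theta}$ by $s \le Ct$ and~\eqref{eq: param}. The case $u=0$ follows in the same way from the second claim of Lemma~\ref{lem: window}.
\end{proof}

\subsection{Decay of high frequencies}

\begin{lemma} \label{lem: phase}
Let $R$ be large and let $Q$ have arbitrary weights. Suppose that $f$ is a bounded complex function with spectrum in the closed ball of radius $R/(8q)$ centred at $z$, where $R/2 \le |z| \le 5R$. Then
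\[
\|Q^n f\|_\infty \le \Big(1-\frac{1}{2q}\Big) \|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume that $\|f\|_\infty=1$ and fix $x$. After multiplying $f$ by a constant of modulus one, we may assume that $Q^n f(x) \ge 0$. Consider
\[
g:=\Big|\frac{1+f}{2}\Big|^{2q} = 4^{-q} \sum_{i,k=0}^q \binom{q}{i} \binom{q}{k} f^i \bar f^k,
\]
which takes values in $[0,1]$.

The spectrum of $f^i \bar f^k$ lies within distance $R/4$ of $(i-k)z$. Hence the spectrum of $g$ lies in $\{|\xi| \le \rho\}$, and convolution with $\phi$ annihilates all terms with $i \ne k$. Therefore
\[
\|g*\phi\|_\infty \le \|\phi\| \, 4^{-q} \binom{2q}{q} \le \|\phi\| \, q^{-1/2} \le \tfrac14 (n+1)^{-m}.
\]
By Lemma~\ref{lem: low}, $Q^n g(x) \le 1/2$ for large $R$. Jensen's inequality then gives
\[
\frac{1+Q^n f(x)}{2} \le \big(Q^n g(x)\big)^{1/(2q)} \le 2^{-1/(2q)} \le 1-\frac{1}{4q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq: high}]
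Let $R=2^j$, and let $\tilde P$ be the kernel with weights $p_l*\kappa_r$. Their spectra lie in $\{|\xi| \le 1/r\}$. So if the spectrum of $f$ lies in a ball, then the spectrum of $\tilde Pf$ lies in the concentric ball with radius larger by $1/r$.

Suppose that the spectrum of $f$ lies in the ball of radius $d$ centred at $z$, where $R/2 \le |z| \le 5R$. For large $R$ we have $d+t/r \le R/(8q)$. Hence Lemma~\ref{lem: phase} applies to $\tilde P^i f$ for every $i \le t$. Using it $t/n$ times, we get
\begin{equation} \label{eq: decay}
\|\tilde P^t f\|_\infty \le \exp\big(-\tfrac12 \log^2 R\big) \|f\|_\infty.
\end{equation}

Put $\psi:=\Phi_{j+1}-\Phi_j$. Its Fourier transform is supported in $\{R \le |\xi| \le 4R\}$. Take a Schwartz function $\chi$ such that $\hat \chi$ is supported in $\{|\xi| \le d\}$ and $\sum_{z \in \Z^d} \hat\chi(\cdot-z)=1$. Define $\chi_z$ by $\hat \chi_z=\hat\chi(\cdot-z)$, so that $\|\chi_z\|=\|\chi\|$. Then $\psi=\sum_z \psi*\chi_z$. This sum has $O(R^d)$ non-zero terms, all with $R/2 \le |z| \le 5R$.

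Let $g$ be a Borel function with $|g| \le 1$. Applying~\eqref{eq: decay} to each $g*\psi*\chi_z$ gives
\[
\|\tilde P^t (g*\psi)\|_\infty \le C R^d \exp\big(-\tfrac12 \log^2 R\big) \le CR^{-\theta}.
\]

Now put $\lambda:=\alpha P^{u-t}$ and note that $u-t \ge n$. Since $\kappa$ is even,
\[
\sum_l |p_l*\kappa_r-p_l| \le \int \Delta_v \, \kappa_r(v) \, dv.
\]
Therefore~\eqref{eq: telescope}, Lemma~\ref{lem: window} and~\eqref{eq: param} give
\[
\|\lambda P^t-\lambda \tilde P^t\| \le C t n^m r^\sigma \le CR^{-\theta}.
\]
Thus $|\alpha P^u (g*\psi)| \le CR^{-\theta}$. Since $\psi$ is even, the supremum over $g$ yields~\eqref{eq: high}.
\end{proof}

\section{Uniqueness and convergence} \label{sec: main proof}

Here we prove Theorem~\ref{thm: main}. For $u \ge u_{j_0}$ put
\[
j(u):=\max\{j: u_j \le u\}, \qquad \alpha_u:=\alpha P^u, \qquad \bar \alpha_u:=\alpha_u*\Phi_{j(u)}.
\]
For all $i \ge j_0$ and $u \ge u_i$ we have
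\begin{align}
\|\bar \alpha_u - \alpha_u*\Phi_i\| &\le C2^{-\theta i}, \label{eq: smooth}\\
\|\bar \alpha_u - (\alpha_{u_i}*\Phi_i) P^{u-u_i}\| &\le C2^{-\theta i}. \label{eq: shadow}
\end{align}
The first bound follows by summing~\eqref{eq: high}. For the second, let $j$ run from $i$ to $j(u)$. Use~\eqref{eq: commute} to pass from time $u_j$ to time $\min(u_{j+1},u)$. If $j<j(u)$, then use~\eqref{eq: high} at time $u_{j+1}$ to replace $\Phi_j$ by $\Phi_{j+1}$. The errors add up because $P$ does not increase the norm.

Note also that
\begin{equation} \label{eq: weak}
\bar \alpha_u f - \alpha_u f \to 0 \quad \text{for every bounded uniformly continuous } f,
\end{equation}
since $f*\Phi_j \to f$ uniformly. We will use the standard fact that if distributions converge weakly, then their convolutions with a fixed integrable function converge in norm.

\subsection{Absolute continuity}
If $\nu$ is stationary, then~\eqref{eq: high} shows that $\nu^{(j)}:=\nu*(\Phi_{j+1}-\Phi_j)$ has norm at most $C2^{-\theta j}$ for all $j \ge j_0$. Hence $\nu=\nu*\Phi_{j_0}+\sum_{j \ge j_0} \nu^{(j)}$, where the series converges in $L^1$.

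Since $\nu^{(j)}=\nu^{(j)}*\Phi_{j+2}$, we have
\[
\|\nu^{(j)}*\delta_v-\nu^{(j)}\| \le C \min(1, 2^j|v|) \, 2^{-\theta j}.
\]
Summing over $j$ proves Part~\ref{item: ac}.

\subsection{Asymptotic equicontinuity}
Let $D$ be the set of points where some weight is discontinuous. It is Lebesgue null by~\eqref{R}. By Lemma~\ref{lem: stacks} and Fubini's theorem, the set
\[
Z:=\{x: P^u(x,D)>0 \text{ for some } u \ge 0\}
\]
is also null.

For bounded continuous $f$, the function $Pf$ is continuous outside $D$. By induction on $u$, the map $y \mapsto P^u(y, \cdot)$ is weakly continuous at every $x \notin Z$. Hence $y \mapsto P^{u_i}(y, \cdot)*\Phi_i$ is continuous in norm at such $x$. Apply~\eqref{eq: shadow} and~\eqref{eq: weak} to $\delta_x$ and $\delta_y$, and let $u \to \infty$, $y \to x$ and $i \to \infty$, in this order. For every bounded Lipschitz $f$ this gives
\begin{equation} \label{eq: equi}
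\lim_{y \to x} \limsup_{u \to \infty} |P^u f(y)-P^u f(x)|=0, \qquad x \notin Z.
\end{equation}

Let $\nu \ne \nu'$ be ergodic stationary distributions of some power $P^\ell$. Choose a bounded Lipschitz $f$ with $\nu f \ne \nu' f$. By the ergodic theorem, the Ces\`aro averages of $P^{\ell u} f(y)$ converge to $\nu f$ on a dense subset of $\supp \nu$, and to $\nu' f$ on a dense subset of $\supp \nu'$. Together with~\eqref{eq: equi}, this shows that
\begin{equation} \label{eq: supports}
\supp \nu \cap \supp \nu' \subset Z.
\end{equation}

If $P$ is topologically irreducible on an absorbing set $A$, then every stationary distribution carried by $A$ has support equal to the closure of $A$. By Part~\ref{item: ac}, this support is not Lebesgue null. So by~\eqref{eq: supports}, $A$ carries at most one ergodic stationary distribution. The ergodic decomposition completes the proof of Part~\ref{item: unique}.

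\subsection{Asymptotic periodicity}
We use the following result of Lasota, Li and Yorke~\cite{LLY}.

\begin{theorem}[Lasota, Li and Yorke] \label{thm: LLY}
Let $T$ be a positive linear operator on $L^1$ that preserves integrals. Suppose that there is a norm compact set $F$ such that $\dist(T^u g, F) \to 0$ for every probability density $g$. Then there are mutually singular probability densities $\gamma_1, \ldots, \gamma_s$ and a permutation $\pi$ with $T\gamma_k=\gamma_{\pi(k)}$, such that for every $g \in L^1$ there are numbers $w_k$ with $\|T^u g-\sum_k w_k \gamma_{\pi^u(k)}\| \to 0$.
\end{theorem}

Assume~\eqref{T}. The kernel $P$ preserves absolute continuity, so $Tg:=gP$ is an operator on $L^1(\R^d)$.

If $\alpha$ has a bounded density with compact support, then the last claim of Proposition~\ref{prop: main} gives
\[
\|\bar \alpha_u-\alpha_u\| \le \|\alpha*\Phi_{j(u)}-\alpha\| + C_\alpha 2^{-\theta j(u)} \to 0.
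\]
By approximation, $\|\bar \alpha_u-\alpha_u\| \to 0$ for every absolutely continuous $\alpha$. For such $\alpha$, \eqref{eq: smooth} implies that
\begin{equation} \label{eq: besov}
\limsup_{u \to \infty} \|\alpha_u-\alpha_u*\Phi_i\| \le C2^{-\theta i}, \qquad i \ge j_0,
\end{equation}
where $C$ does not depend on $\alpha$. By~\eqref{T} and Fatou's lemma, $\liminf_u \alpha_u(K_\eta) \ge 1-\eta$ for all $\eta$.

Let $F$ be the set of probability densities $g$ such that $\|g-g*\Phi_i\| \le C2^{-\theta i}$ for all $i \ge j_0$ and $\int_{K_\eta} g \ge 1-\eta$ for all $\eta>0$. Consider any sequence in $F$, or any subsequence of $(\alpha_u)$. It is tight, so it has a weakly convergent subsequence. Along this subsequence, the convolutions with each $\Phi_i$ converge in norm. By the definition of $F$, or by~\eqref{eq: besov}, the subsequence is then Cauchy in norm, and its limit lies in $F$.

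Hence $F$ is compact and Theorem~\ref{thm: LLY} applies. This proves~\eqref{eq: conv} in total variation for absolutely continuous $\alpha$.

Now let $\alpha$ be arbitrary. Apply Theorem~\ref{thm: LLY} to the integrable function $\alpha_{u_i}*\Phi_i$. By~\eqref{eq: shadow}, there is a vector $w^{(i)} \in \R^s$ such that
\[
\limsup_{u \to \infty} \Big\| \bar \alpha_u - \sum_k w_k^{(i)} \gamma_{\pi^u(k)} \Big\| \le C2^{-\theta i}.
\]
Since the $\gamma_k$ are mutually singular, the vectors $w^{(i)}$ form a Cauchy sequence. For their limit $w$ we have $\|\bar \alpha_u-\sum_k w_k \gamma_{\pi^u(k)}\| \to 0$. By~\eqref{eq: weak} and tightness, $w$ is a probability vector and~\eqref{eq: conv} holds.

Finally, let $\ell$ be the order of $\pi$. By~\eqref{eq: conv}, the stationary distributions of $P^\ell$ are exactly the mixtures of the $\gamma_k$. So each $\gamma_k$ is ergodic for $P^\ell$. If $P^\ell$ is topologically irreducible on $\R^d$, then each $\gamma_k$ has full support, and~\eqref{eq: supports} forces $s=1$. This completes the proof of Theorem~\ref{thm: main}.

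\section{Arbitrary increments on the line} \label{sec: line}

Here we prove Theorem~\ref{thm: line}.

\subsection{Tightness and existence}
Let $S$ be a random walk with step law $\mu_m$ and $S_0=0$. Let $X^l$ be independent of $S$ with law $\mu_l$. Since $b_m<0$, the probability that $Y_0, \ldots, Y_u$ all exceed $a_m$ tends to zero. Decomposing at the last visit to $(-\infty, a_m]$, we get for every $x \in \R$ and $y>0$,
\[
\limsup_{u \to \infty} \P_x(Y_u>a_m+y) \le \sum_{l=0}^m \sum_{k=0}^\infty \P\Big(X^l+S_k>y, \ \min_{i \le k} (X^l+S_i)>0\Big).
\]
For $y=0$, the inner sum is the expected time for $X^l+S$ to enter $(-\infty,0]$. This is at most $C(1+\E|X^l|)$, which is finite. By dominated convergence, the right-hand side tends to zero as $y \to \infty$. The left tail is treated in the same way.

This proves~\eqref{T}. The bound does not depend on the levels or on the weights at the levels. Hence the equilibria for all $a$ in a bounded set form a tight family.

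The intervals $J_l$ are closed and convolution is weakly continuous. This has two consequences.
\begin{enumerate}[leftmargin=*, label=(\roman*)]
\item If $a^{(k)} \to a$, then every weak limit of equilibria for $a^{(k)}$ is an equilibrium for $a$.
\item Every weak limit point of the vectors with components $\frac1n \sum_{u<n} p_l(y) P^u(x,dy)$ is an equilibrium.
\end{enumerate}
The second fact gives existence and Part~\ref{item: cesaro}.

\subsection{The quantile coupling}
Let $(\nu_l)$ and $(\nu_l')$ be as in Part~\ref{item: rigid}. Let $F$ and $F'$ be the distribution functions of $\nu$ and $\nu'$. Take $U$ uniform on $(0,1)$, and put $V:=F^{-1}(U)$ and $V':=(F')^{-1}(U)$.

Define $L$ by $c_0+\ldots+c_{L-1} \le U<c_0+\ldots+c_L$. The masses of the two equilibria agree, so $\P(V \in \cdot, L=l)=\nu_l$ and $\P(V' \in \cdot, L=l)=\nu_l'$. Let $X$ have the conditional law $\mu_L$ given $U$. Then $V+X$ has law $\nu$ and $V'+X$ has law $\nu'$.

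Since $X$ is integrable, Fubini's theorem shows that for every random variable $W$,
\begin{equation} \label{eq: Fubini}
\int_\R \big[ \P(W \le x) - \P(W+X \le x) \big] dx = \E X.
\end{equation}
Taking $W=V$ gives $\E X=0$, that is
\begin{equation} \label{eq: drift}
\sum_l c_l b_l=0.
\end{equation}
This computation applies to every equilibrium.

Now take $W=\max(V, V'+y)$ for a real $y$. The integrand in~\eqref{eq: Fubini} equals
\[
\min\big(F(x), F'(x-y)\big) - \P(V+X \le x, \ V'+X \le x-y).
\]
It is non-negative and right-continuous in $x$, and its integral is zero. So it vanishes for all $x$ and $y$. This means that $(V+X, V'+X)$ has the same law as $(V,V')$.

Both pairs have the same difference $\Delta:=V'-V$, which is a function of $U$. Hence for every Borel set $B$,
\[
\P(V \in \cdot, \Delta \in B) = \P(V+X \in \cdot, \Delta \in B) = \sum_l \P(V \in \cdot, L=l, \Delta \in B) * \mu_l.
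\]
Thus, conditioning on $\{\Delta \in B\}$ gives an equilibrium for $a$ whenever this event has positive probability.

Suppose that $\Delta$ is not a.s.\ constant. Then there are $t_1<t_2$ such that $\{\Delta \le t_1\}$ and $\{\Delta \ge t_2\}$ have positive probabilities. By regularity, the supports of both conditional laws of $V$ contain a neighbourhood of $a_1$. So there are two values $z_1, z_2$ of $U$ such that
\[
\Delta(z_1) \le t_1, \qquad \Delta(z_2) \ge t_2, \qquad V(z_2)<V(z_1)<V(z_2)+t_2-t_1.
\]
These inequalities give $z_2<z_1$ and $V'(z_2)>V'(z_1)$, contradicting the monotonicity of $V'$.

Therefore $\Delta$ equals a constant $t$, and $\nu_l'=\nu_l*\delta_t$. Both $a_l$ and $a_l'-t$ are quantiles of $\nu$ of order $c_0+\ldots+c_{l-1}$. So the open interval between them has zero $\nu$-measure, and by regularity it is empty.

Taking $a'=a$, we see that the affine map from equilibria to their masses is injective. By~\eqref{eq: drift}, its values lie in the affine space
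\[
\mathcal H:=\Big\{c \in \R^{m+1}: \sum_l c_l=1, \ \sum_l c_l b_l=0\Big\},
\]
which has dimension $m-1$. Distinct ergodic stationary distributions of a given walk are mutually singular, and hence affinely independent. So there are at most $m$ of them. This proves Part~\ref{item: rigid}.

\subsection{Generic uniqueness}
For $m=1$ the space $\mathcal H$ is a single point, so the equilibrium is unique. Let $m \ge 2$. The problem is invariant under translations, so we may fix $a_1=0$ and consider an open set $O \subset \R^{m-1}$ of regular vectors.

Let $\mathcal C(a) \subset \mathcal H$ be the set of mass vectors of the equilibria for $a$. These sets are non-empty, compact and convex. By tightness and (i), the map $a \mapsto \mathcal C(a)$ has a closed graph. By Part~\ref{item: rigid}, the sets $\mathcal C(a)$, $a \in O$, are pairwise disjoint.

For an affine hyperplane $\Pi$ of $\mathcal H$, the set
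\[
Z_\Pi:=\{a \in O: \mathcal C(a) \cap \Pi \ne \varnothing\}
\]
is closed in $O$. If $m=2$, then $\Pi$ is a point and $Z_\Pi$ has at most one element.

Let $m \ge 3$, and suppose that $Z_\Pi$ contains a ball, with boundary sphere $\Sigma$ of dimension $m-2$. The map $a \mapsto \mathcal C(a) \cap \Pi$ on $\Sigma$ has a compact graph and non-empty convex values. By Cellina's approximation theorem~\cite{Cellina}, every neighbourhood of this graph contains the graph of a continuous map from $\Sigma$ to $\Pi \cong \R^{m-2}$. By the Borsuk--Ulam theorem, each such map takes equal values at a pair of antipodal points. Passing to the limit, we find antipodal points $a, a' \in \Sigma$ with $\mathcal C(a) \cap \mathcal C(a') \ne \varnothing$, which is impossible. Thus $Z_\Pi$ is nowhere dense.

Choose affine coordinates in $\mathcal H$. A convex set with more than one point meets a hyperplane on which one coordinate has a fixed rational value. So every $a \in O$ with more than one equilibrium lies in one of countably many sets $Z_\Pi$. This proves Part~\ref{item: generic}.

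\section{Further proofs} \label{sec: further}

\subsection{Step laws with finite supports}
We prove Corollary~\ref{cor: atoms}. Let $\mu$ have atoms $y_0, \ldots, y_{k-1}$ with positive masses. Then
\begin{equation} \label{eq: atoms}
1-|\hat \mu(\xi)|^2 \ge c \max_i \dist\big(\xi \cdot (y_i-y_0)/(2\pi), \Z\big)^2.
\end{equation}
Put $e:=k-1-d$, so that $e>24md$. Let $M$ be the $d \times d$ matrix with rows $(y_i-y_0)/(2\pi)$ for $1 \le i \le d$. It is invertible for almost every tuple. Write the matrix formed by the remaining $e$ rows as $AM$.

Choose $\tau$ with $d/e<\tau<1/(24m)$. By the Borel--Cantelli lemma, for almost every $A$ there is a $c>0$ such that
\[
\dist(Az, \Z^e) \ge c|z|^{-\tau}, \qquad z \in \Z^d \setminus \{0\}.
\]
For large $|\xi|$, let $z$ be a nearest integer point to $M\xi$, so that $0<|z| \le C|\xi|$. Then
\[
c|z|^{-\tau} \le \dist(Az, \Z^e) \le \dist(AM\xi, \Z^e) + C \dist(M\xi, \Z^d).
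\]
By~\eqref{eq: atoms}, this gives~\eqref{C} with $\beta=2\tau<1/(12m)$ for all large $|\xi|$.

The bound extends to all $|\xi| \ge 1$ with a smaller constant, because $|\hat \mu(\xi)|=1$ would imply the same for all integer multiples of $\xi$. The exceptional set of tuples does not depend on the masses of the atoms. Since polyhedral partitions satisfy~\eqref{R} with $\sigma=1$, Theorem~\ref{thm: main} applies.

\subsection{Convergence on the line}
We prove Corollary~\ref{cor: line}. Condition~\eqref{R} holds with $\sigma=1$, and~\eqref{T} holds by Theorem~\ref{thm: line}.

By~\eqref{eq: common}, in every regime the walk can make a step arbitrarily close to $y_+$ or to $y_-$ with positive probability. For every $\ell \ge 1$, the numbers $\ell(iy_+ + ky_-)$ with integer $i,k \ge 1$ are dense in $\R$. Each of them is a sum of $\ell(i+k)$ steps $y_\pm$. Hence $P^\ell$ is topologically irreducible on $\R$, and Theorem~\ref{thm: main}.\ref{item: conv} applies with $s=1$.

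\end{document}
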